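\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ofd}{\mathcal{O}^{\mathrm{fd}}}
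\newcommand{\Ddeg}{D(2|1,\mathrm{deg})}
\newcommand{\sh}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coInd}{coInd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\U}{U}
\newcommand{\tInd}{\widetilde{\Ind}{}}
\newcommand{\Lind}{\mathbf{L}\widetilde{\Ind}{}}
\newcommand{\Rcoind}{\mathbf{R}\widetilde{\coInd}{}}

\title[Categorification of the genus two Macdonald operators]
{A short proof of the categorification\\ of the genus two Macdonald operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arthamonov, Makedonskyi and Sarafannikov realized the genus two Macdonald operators as the classes of three derived functors on representations of a degenerate current superalgebra. We give a short elementary proof of their theorem. A complex made of four weight spaces both constructs the derived induction and computes its character. The answer is a sum over a Weyl group of order four, whose summands are the four terms of the operator. The same complex yields a short proof that the three functors commute.
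\end{abstract}

\maketitle

\section{Introduction}

The Macdonald operator of type $A_1$ belongs to Cherednik's spherical double affine Hecke algebra~\cite{Ch}, which is associated with the punctured torus. Passing to the closed surface of genus two, Arthamonov and Shakirov~\cite{AS} found three commuting $q$-difference operators $\hat O_{A_{12}},\hat O_{A_{13}},\hat O_{A_{23}}$ in variables $X_1,X_2,X_3$. These are the genus two Macdonald operators.

Kato, Khoroshkin and Makedonskyi~\cite{KKM} categorified the usual DAHA by means of derived induction between parabolic subalgebras of a Lie superalgebra. Arthamonov, Makedonskyi and Sarafannikov~\cite{AMS} found a genus two version. They consider the current algebra $\fp_{123}$ of a degeneration of $D(2|1,\alpha)$, three parabolic subalgebras $\fp_{ij}\subset\fp_{123}$, and an involution $\pi_{ij}$ of each $\fp_{ij}$. These define endofunctors
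\[
\cF_{ij}=\Lind_{\fp_{ij}}^{\fp_{123}}\circ\pi_{ij}\circ\Res_{\fp_{ij}}^{\fp_{123}}
\]
of the bounded derived category of finite-dimensional graded $\fp_{123}$-modules. Their main theorem computes the action on the Grothendieck group. We keep their lettering of the theorems.

\begin{theoremB}
$[\cF_{ij}]=t\,\hat O_{A_{ij}}$.
\end{theoremB}

The proof in~\cite{AMS} constructs acyclic covers, bounds the homological dimension by the Borel--Weil--Bott theorem, and evaluates the induction on irreducible modules of sufficiently dominant weight. A descending induction, based on the tensor identity for $\Lind$, then reaches the other weights. Finally, a calculation with reflection operators matches the result with $\hat O_{A_{ij}}$.

Our aim is to replace these steps by one observation. Let $M^+$ be the result of inducing a $\fp_{ij}$-module $M$ along the odd roots only, and decompose it into eigenspaces for the $i$-th and $j$-th Cartan generators. The multiplicity space of the irreducible $\fsl_2\oplus\fsl_2$-module of highest weight $(m,n)$ in $\tInd M$ is the last cokernel of a complex
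\begin{equation}\label{eq:square}
M^+_{-m-2,-n-2}\longrightarrow M^+_{-m-2,n}\oplus M^+_{m,-n-2}\longrightarrow M^+_{m,n}.
\end{equation}
Its terms are exact in $M$. The existence of $\Lind$, its boundedness and its character on every module are all read off from this complex, and the character formula is term by term the formula for $t\hat O_{A_{ij}}$. Only the finite-dimensional representation theory of $\fsl_2$ and the definition of a derived functor are needed.

We also give short proofs of the other three lettered theorems of~\cite{AMS}. They play no part in the proof of Theorem~B.

\begin{theoremA}
$\Rcoind_{\fp_{ij}}^{\fp_{123}}\simeq\Lind_{\fp_{ij}}^{\fp_{123}}\sh{0}{-2}[-2]$.
\end{theoremA}

\begin{theoremC}
$\cF_{ij}\circ\cF_{ik}\simeq\cF_{ik}\circ\cF_{ij}$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{theoremC}

\begin{theoremD}
The operators $\hat O_{A_{ij}}$ are self-adjoint for the form $(f\Delta g^\star)_0$ of Subsection~\ref{ssec:D}.
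\end{theoremD}

The identification of this form with an $\operatorname{Ext}$ pairing, also made in~\cite{AMS}, is not revisited here.

Several ingredients are classical. Integrable induction goes back to Joseph~\cite{Jo}. The complex~\eqref{eq:square} is a form of the Bernstein--Gelfand--Gelfand resolution~\cite{BGG}, and our covers are an algebraic form of Serre vanishing. Character formulas of the shape~\eqref{eq:character} are known as Euler characteristic formulas for flag supervarieties, see Gruson and Serganova~\cite{GS}. The separation of odd and even roots is already in~\cite{AMS}.

So is the strategy for Theorem~C: isolate one $\fsl_2$, compare with a functor that is symmetric in two indices, and discard the difference because of a weight equal to $-1$. The last device is familiar from Demazure's proof of Bott's theorem~\cite{De}. In~\cite{AMS} the symmetric functor is a derived kernel, built using duality and a chain of adjunctions. Here it is an explicit quotient module, found by counting dimensions, and Theorem~A is not required.

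Section~\ref{sec:setup} contains the definitions. Sections~\ref{sec:induction} and~\ref{sec:B} contain the whole proof of Theorem~B. Theorems~A and~D are proved in Section~\ref{sec:AD}, and Theorem~C in Section~\ref{sec:C}. No result of~\cite{AMS} is used.

\section{The Lie superalgebra and its representations}\label{sec:setup}

This section recalls the objects of~\cite{AMS}. The ground field $\Bbbk$ is algebraically closed of characteristic zero, and always $\{i,j,k\}=\{1,2,3\}$.

\subsection{Roots and subalgebras}
Let $V$ be the standard $\fsl_2$-module, with weight basis $v_+,v_-$. The superalgebra $\Ddeg$ has even part $\fsl_2^{\oplus3}$ and odd part $V^{\otimes3}$, and any two odd elements have zero bracket. Put $\fg=\Ddeg\otimes\Bbbk[z^{\pm1}]$. Let $h_1,h_2,h_3$ be the standard basis of the Cartan subalgebra $\fh$, with dual basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Weights are elements of
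\[
P=\ZZ\varepsilon_1\oplus\ZZ\varepsilon_2\oplus\ZZ\varepsilon_3\oplus\tfrac12\ZZ\delta,
\]
where the coefficient of $\delta$ is the $z$-degree and $\delta(\fh)=0$. The simple roots are
\[
\alpha_k=\varepsilon_i+\varepsilon_j-\varepsilon_k,\qquad \alpha_0=\delta-\varepsilon_1-\varepsilon_2-\varepsilon_3 .
\]
The odd roots are $\pm\alpha_m+n\delta$. The even roots are $\alpha_l+\alpha_m+n\delta$ with $l\ne m$, and the non-zero $n\delta$. For $J\subsetneq\{0,1,2,3\}$, the parabolic subalgebra $\fp_J$ is spanned by $\fh$ and the root spaces of the roots $\sum a_m\alpha_m$ with $a_m\ge0$ for $m\notin J$.

Choose odd root vectors $y_m$ of weight $-\alpha_m$ and $x_m$ of weight $\alpha_m-\delta$. For $l\neq m$ choose an $\fsl_2$-triple $(e_{lm},h_{lm},f_{lm})$ in which $e_{lm}$ has weight $\alpha_l+\alpha_m$. Then $e_{ij}$ and $e_{0k}$ are the two simple root vectors of the $k$-th summand $\fsl_2[z^{\pm1}]$, and $h_{ij}=h_k=-h_{0k}$. Thus $\alpha_n(h_{lm})$ is $1$ for $n\in\{l,m\}$ and $-1$ otherwise.

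A list of vectors $y_m,x_m,f_{lm}$ in square brackets denotes their span together with $\fp_\emptyset$. We call a subalgebra of this form \emph{standard}. For instance,
\[
\fp_{ij}=[y_i,y_j,f_{ij}],\qquad \fp_{123}=\Ddeg\otimes\Bbbk[z]=[y_1,y_2,y_3,x_0,f_{12},f_{13},f_{23}].
\]
A standard subalgebra cannot contain both $f_{ij}$ and $f_{0k}$, since their bracket is a non-zero multiple of $h_kz^{-1}$.

\subsection{Categories and characters}
For a standard $\fq$, let $\Ofd(\fq)$ be the category of finite-dimensional $\fq$-modules $M=\bigoplus M_{\lambda,d}$ graded by the weight $\lambda\in P$ and the odd degree $d\in\ZZ$. Here $\fh$ acts through $\lambda$, the parity is that of $d$, and the even and odd parts of $\fq$ have odd degree $0$ and $1$. We write $D^b(\fq)$ for its bounded derived category. The shift $\sh{l}{d}$ raises the $z$-degree by $l$ and the odd degree by $d$. We write $\Bbbk_\lambda$ for the one-dimensional module of weight $\lambda$, when it exists. Put
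\[
\ch M=\sum_{\lambda,d}\dim M_{\lambda,d}\,X^\lambda(-t)^d,\qquad X_i=X^{\varepsilon_i},\quad q=X^\delta,
\]
and extend $\ch$ to complexes by alternating sums.

Elements of positive $z$-degree or odd degree annihilate the irreducible objects of $\Ofd(\fp_{123})$, so these are the shifts of irreducible $\fsl_2^{\oplus3}$-modules. Hence $\ch$ identifies $K_0(\Ofd(\fp_{123}))$ with the ring of Laurent polynomials over $\ZZ[t^{\pm1},q^{\pm1/2}]$ that are invariant under each $X_i\mapsto X_i^{-1}$.

\subsection{The functors}
Apply the involution $v_\pm\mapsto v_\mp z^{\pm1/2}$ in the $i$-th and $j$-th tensor factors of the odd part of $\fg$, and conjugate the corresponding even summands by it. This gives three commuting involutions $\pi_{ij}$ of $\fg$, denoted $\pi_{(i,j)(k,0)}$ in~\cite{AMS}. On weights, $\pi_{ij}$ fixes $\varepsilon_k$ and $\delta$ and acts by
\[
X_i\mapsto q^{1/2}X_i^{-1},\qquad X_j\mapsto q^{1/2}X_j^{-1}.
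\]
It exchanges $\alpha_i$ with $\alpha_j$ and $\alpha_k$ with $\alpha_0$, so it preserves $\fp_{ij}$. Twisting the action and the weights gives an exact functor $\pi_{ij}\colon\Ofd(\fq)\to\Ofd(\pi_{ij}\fq)$, which acts on characters by the same substitution.

For standard $\fq\subset\fq'$ put $\Ind_\fq^{\fq'}M=\U(\fq')\otimes_{\U(\fq)}M$. Let $\tInd_\fq^{\fq'}M$ be its maximal integrable quotient, where integrable means locally finite over each of the above triples contained in $\fq'$. We will use the usual tensor identity for ordinary induction,
\begin{equation}\label{eq:tensor}
\Ind_\fq^{\fq'}(M\otimes\Res B)\simeq(\Ind_\fq^{\fq'}M)\otimes B .
\end{equation}

A class of objects is \emph{adapted} to a right exact functor if every object is a quotient of a member, the class is closed under finite direct sums and kernels of surjections between members, and the functor preserves short exact sequences of members. The left derived functor is then computed on resolutions by members and does not depend on the class~\cite[Chapter~13]{KS}. This defines $\Lind$, and hence $\cF_{ij}$, once an adapted class has been found.

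\section{The integrable induction functor}\label{sec:induction}

In this section we construct $\Lind=\Lind_\fq^{\fq'}$ for standard $\fq\subset\fq'$ and compute its character.

Let $S$ be the set of roots $\gamma=\alpha_l+\alpha_m$ with $f_{lm}\in\fq'\setminus\fq$. The corresponding triples $(e_\gamma,h_\gamma,f_\gamma)$ lie in different summands of $\fg_{\bar0}$, so they span $\fs\simeq\fsl_2^{\oplus S}$. Let $\fb$ be the span of the $e_\gamma$ and $h_\gamma$. Let $W$ be generated by the reflections $s_\gamma\lambda=\lambda-\lambda(h_\gamma)\gamma$ of $P$. Finally, let $S'$ be the set of odd roots of $\fq'$ which are not roots of $\fq$.

For $M\in\Ofd(\fq)$, let $M^+$ be the module induced from $M$ to the subalgebra $\fq_{\bar0}\oplus\fq'_{\bar1}$. By the Poincar\'e--Birkhoff--Witt theorem, $M\mapsto M^+$ is exact,
\[
\ch M^+=\prod_{\beta\in S'}(1-tX^\beta)\cdot\ch M,\qquad\text{and}\qquad \Ind M=\U(\fs)\otimes_{\U(\fb)}M^+\ \text{ over }\fs.
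\]

\begin{lemma}\label{lem:quotient}
The $\fs$-module $\Ind M$ has a maximal integrable quotient. It is finite-dimensional and equals $\tInd M$. In particular, $\tInd\colon\Ofd(\fq)\to\Ofd(\fq')$ is left adjoint to $\Res$.
\end{lemma}

\begin{proof}
Let $n_0$ be an upper bound for the eigenvalues of all $h_\gamma$ on $M^+$, and hence on $I=\Ind M$. For $n\ge n_0$ let $I_n$ be spanned by the weight vectors on which some $h_\gamma$ has eigenvalue less than $-n$. It has finite codimension. In an integrable $\fs$-module the spectrum of $h_\gamma$ is symmetric, so every $\fs$-integrable quotient of $I$ kills $I_{n_0}$. This applies to $I/\U(\fs)I_n$. Hence the graded subspace $K=\U(\fs)I_n$ is independent of $n$, and $I/K$ is the maximal $\fs$-integrable quotient. The eigenvalues of $h_\gamma$ on $\fq'$ are at most $2$, so $\fq'K\subset\U(\fs)\fq'I_{n_0+2}\subset\U(\fs)I_{n_0}=K$. Thus $I/K$ is a finite-dimensional $\fq'$-module through which all integrable quotients factor.
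\end{proof}

For a $\fb$-module $N$ and $\nu\in\ZZ^S$, let $N_\nu$ be the joint eigenspace of the $h_\gamma$. Given $\mu\in\ZZ_{\ge0}^S$, form the commutative cube with vertices $N_\nu$, where $\nu_\gamma\in\{\mu_\gamma,-\mu_\gamma-2\}$, and with edges $e_\gamma^{\mu_\gamma+1}$. Let $C_\mu(N)$ be its total complex, the homological degree of $N_\nu$ being the number of negative coordinates of $\nu$. For $|S|=2$ this is~\eqref{eq:square}. Call $M$ \emph{good} if $H_pC_\mu(M^+)=0$ for all $\mu$ and all $p>0$.

\begin{proposition}\label{prop:main}
The good modules are adapted to $\tInd$, and every module has a finite resolution by them. The resulting functor $\Lind\colon D^b(\fq)\to D^b(\fq')$ satisfies
\begin{equation}\label{eq:character}
\ch\Lind M=\sum_{w\in W}w\left(\frac{\prod_{\beta\in S'}(1-tX^\beta)}{\prod_{\gamma\in S}(1-X^{-\gamma})}\,\ch M\right).
\end{equation}
\end{proposition}

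\begin{proof}
\emph{Step 1: multiplicities.} Let $V_\mu$ be the irreducible $\fs$-module of highest weight $\mu$. Over $\fb$, its dual is generated by a vector of weight $-\mu$, subject only to being killed by all $e_\gamma^{\mu_\gamma+1}$. So a $\fb$-map $M^+\to V_\mu$ is the same as a functional on $M^+_\mu$ vanishing on the images of these operators. By Lemma~\ref{lem:quotient},
\[
\Hom_\fs(\tInd M,V_\mu)=\Hom_\fb(M^+,V_\mu)=\bigl(H_0C_\mu(M^+)\bigr)^* .
\]
That is, the natural map $M^+\to\tInd M$ induces a graded isomorphism
\begin{equation}\label{eq:mult}
H_0C_\mu(M^+)\simeq\Bigl(\tInd M\Big/\sum_\gamma f_\gamma\,\tInd M\Bigr)_\mu ,
\end{equation}
whose target is the multiplicity space of $V_\mu$.

\emph{Step 2: covers.} Let $Q_n=\Bbbk[e_\gamma:\gamma\in S]/(e_\gamma^n:\gamma\in S)$, with $1$ of weight and odd degree zero. Let each $e_\gamma$ act by multiplication, and all other root spaces by zero. This makes $Q_n$ a module over $\fq_{\bar0}\oplus\fq'_{\bar1}$, because $\fq$ meets the summand containing $e_\gamma$ in its Iwahori subalgebra, where $e_\gamma$ is a simple root vector. The augmentation gives a surjection $M\otimes Q_n\to M$. We claim that $M\otimes Q_n$ is good for large $n$.

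By~\eqref{eq:tensor} we have $(M\otimes Q_n)^+=M^+\otimes Q_n$. Over $\fb$ this is filtered by the modules $\Bbbk_c\otimes Q_n$, where $c\in\ZZ^S$ runs over the weights of $M^+$. Take $n\geq1$ with $n\ge-c_\gamma$ for all such $c$ and all $\gamma$. Each $\Bbbk_c\otimes Q_n$ is an exterior tensor product of Jordan blocks for the $e_\gamma$, with weights $c_\gamma,c_\gamma+2,\dots,c_\gamma+2n-2$. If $m\geq0$ and $-m-2$ is one of these weights, then $m\le-c_\gamma-2\le c_\gamma+2n-2$, so $e_\gamma^{m+1}$ is injective in weight $-m-2$. The K\"unneth formula and the long exact sequence prove the claim.

\emph{Step 3: resolutions.} The functor $M\mapsto C_\mu(M^+)$ is exact. Its long exact sequence shows that the kernel of a surjection of good modules is good. It also shows that $H_0C_\mu$, and hence $\tInd$ by~\eqref{eq:mult}, preserves short exact sequences of good modules. So the class is adapted. Since $C_\mu$ has length $|S|$, the $|S|$-th syzygy in any good resolution is good. Hence modules, and likewise bounded complexes, have bounded good resolutions.

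\emph{Step 4: characters.} Both sides of~\eqref{eq:character} are additive, so we may assume that $M$ is a good module. The right side is $\partial\ch M^+$, where $\partial$ is the product of the commuting operators
\[
\partial_\gamma X^\lambda=\frac{X^\lambda-X^{s_\gamma\lambda-\gamma}}{1-X^{-\gamma}},\qquad\gamma\in S .
\]
If all $\lambda(h_\gamma)\geq0$, then $\partial X^\lambda$ is the character of the irreducible $\fs$-module of highest weight $\lambda$. Thus~\eqref{eq:mult} gives $\ch\tInd M=\sum_\mu\partial\ch H_0C_\mu(M^+)$.

An edge of the cube moves a weight $\lambda$ to $s_\gamma\lambda-\gamma$, and this changes the sign of $\partial X^\lambda$. These signs cancel those in the Euler characteristic of $C_\mu(M^+)$. As $M$ is good, $\partial\ch H_0C_\mu(M^+)$ is therefore the sum of $\partial\ch M^+_\nu$ over the vertices $\nu$ of the cube. Every $\nu\in\ZZ^S$ is a vertex of exactly one cube, unless some $\nu_\gamma=-1$, in which case $\partial\ch M^+_\nu=0$. Summing over $\mu$ gives $\partial\ch M^+$.
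\end{proof}

\section{Categorification of the genus two Macdonald operators}\label{sec:B}

In the normalization of~\cite{AMS}, the operators of~\cite{AS} are
\[
\hat O_{A_{ij}}=\sum_{a,b=\pm1}ab\,\frac{(1-tX_kX_i^aX_j^b)(1-tX_k^{-1}X_i^aX_j^b)}{tX_i^aX_j^b(X_i-X_i^{-1})(X_j-X_j^{-1})}\,\delta_i^a\delta_j^b,
\]
where $\delta_i^a$ multiplies $X_i$ by $q^{a/2}$. We suppress the argument $X_k$ of a polynomial $f$. Since $aX^a(X-X^{-1})=X^{2a}-1$, the definition reads
\begin{equation}\label{eq:O}
t\,\hat O_{A_{ij}}f=\sum_{a,b=\pm1}c(X_i^a,X_j^b)\,f(q^{a/2}X_i,q^{b/2}X_j),\qquad
c(u,v)=\frac{(1-tX_kuv)(1-tX_k^{-1}uv)}{(1-u^2)(1-v^2)} .
\end{equation}

\begin{theoremB}
The functor $\cF_{ij}$ is a well-defined endofunctor of $D^b(\fp_{123})$, and $[\cF_{ij}]=t\,\hat O_{A_{ij}}$ on $K_0(\Ofd(\fp_{123}))$.
\end{theoremB}

\begin{proof}
Apply Proposition~\ref{prop:main} to $\fp_{ij}\subset\fp_{123}$. Here $S=\{2\varepsilon_i,2\varepsilon_j\}$ and $S'=\{-\varepsilon_i-\varepsilon_j\pm\varepsilon_k\}$. So the fraction in~\eqref{eq:character} is $c(X_i^{-1},X_j^{-1})$, and $W$ consists of the four independent inversions of $X_i$ and $X_j$. If $f=\ch M$, then $\ch\pi_{ij}\Res M=f(q^{1/2}X_i^{-1},q^{1/2}X_j^{-1})$. Therefore
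\[
\ch\cF_{ij}M=\sum_{a,b=\pm1}c(X_i^a,X_j^b)\,f(q^{1/2}X_i^a,q^{1/2}X_j^b).
\]
This is~\eqref{eq:O}, because $f$ is invariant under inversion of each argument.
\end{proof}

\section{Duality and self-adjointness}\label{sec:AD}

We record three formal properties of $\Lind$ and then prove Theorems~A and~D.

\begin{lemma}\label{lem:formal}
The functor $\Lind$ is left adjoint to $\Res$ on bounded derived categories. It is transitive in chains of standard subalgebras, and $\Lind(M\otimes\Res B)\simeq\Lind M\otimes B$.
\end{lemma}

\begin{proof}
Take limits over the good resolutions $M'\to M$ and the quasi-isomorphisms $N\to N'$. With $\Hom_K$ denoting morphisms up to homotopy,
\[
\Hom(\Lind M,N)=\varinjlim\Hom_K(\tInd M',N')=\varinjlim\Hom_K(M',\Res N')=\Hom(M,\Res N).
\]
Transitivity follows from uniqueness of adjoints. Both sides of the last formula of the lemma represent the functor $N\mapsto\Hom(M,\Res(N\otimes B^*))$.
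\end{proof}

\subsection{Induction and coinduction}
Integrable coinduction is the right adjoint of $\Res$. Passing to dual modules exchanges the two adjoints, so $\Rcoind M=(\Lind M^*)^*$, and $\Rcoind$ is right adjoint to $\Res$ on bounded derived categories.

\begin{proof}[Proof of Theorem A]
Put $\fq=[y_i,y_j,f_{ij},y_k,x_0]$ and $\Omega=\Bbbk_{-2\varepsilon_i-2\varepsilon_j}\in\Ofd(\fq)$.

\emph{Step 1: the pair $\fp_{ij}\subset\fq$.} The module $M^+=\Lambda(y_k,x_0)\otimes M$ has the $\fp_{ij}$-quotient $y_kx_0\otimes M\simeq\Omega\otimes M\sh02$. The adjoint map $M^+\to\coInd(\Omega\otimes M\sh02)$ is injective, since any non-zero vector acquires a non-zero top component after multiplication by a suitable monomial in $y_k,x_0$. The dimensions agree, so $\Omega\otimes\coInd M\simeq M^+\sh0{-2}$.

\emph{Step 2: the pair $\fq\subset\fp_{123}$.} By~\eqref{eq:mult}, applied to a good resolution, the total complexes $C_\mu(N)$ compute the multiplicity spaces of $\Lind N$ for any $N\in D^b(\fq)$. Together with~\eqref{eq:character} this gives $\Lind\Bbbk=\Bbbk$ and $\Lind\Omega=\Bbbk[2]$.

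By the first equality and Lemma~\ref{lem:formal}, the counit $\Lind\Res B\to B$ is an isomorphism, so $\Res$ is fully faithful. Hence the cone $K$ of $\Res\Rcoind N\to N$ satisfies $\Rcoind K=0$. Equivalently, all $C_\mu(K^*)$ are acyclic. Up to signs, the dual of the cube of $K^*$ is the cube of $\Omega\otimes K$: both have vertices $K_\nu$ with $\nu_\gamma\in\{-\mu_\gamma,\mu_\gamma+2\}$, and the same edges. Thus $\Lind(\Omega\otimes K)=0$, and naturally in $N$,
\[
\Lind(\Omega\otimes N)\simeq\Lind(\Omega\otimes\Res\Rcoind N)\simeq\Lind\Omega\otimes\Rcoind N\simeq\Rcoind N[2].
\]
Taking $N=\coInd_{\fp_{ij}}^{\fq}M$ and using Step~1 and transitivity proves the theorem.
\end{proof}

\subsection{Self-adjointness}\label{ssec:D}
Let $(\cdot)_0$ be the constant term in $X_1,X_2,X_3$, and let $\star$ invert $q$ and $t$. Put
\[
\Delta=\frac18\prod_{\beta\text{ even}}(1-X^\beta)\prod_{\beta\text{ odd}}(1-tX^\beta)^{-1},
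\]
the products being over the roots of $\fp_{123}$ with multiplicities and expanded in $q$ and $t$. Theorem~D asserts that $(\hat O_{A_{ij}}f\cdot\Delta g^\star)_0=(f\Delta\,(\hat O_{A_{ij}}g)^\star)_0$ for $f,g\in K_0(\Ofd(\fp_{123}))$. The proof is the customary one for Macdonald operators.

\begin{proof}[Proof of Theorem D]
The series $\Delta_{ij}=c(X_i^{-1},X_j^{-1})\Delta$ is the same product taken over the roots of $\fp_{ij}$, so $\pi_{ij}$ fixes it. Since $\Delta$, $g$ and the constant term are $W$-invariant, the sum over $W$ in Section~\ref{sec:B} gives
\[
(t\hat O_{A_{ij}}f\cdot\Delta g)_0=4\,\bigl(\pi_{ij}(f)\,\Delta_{ij}\,g\bigr)_0 .
\]
The right side is symmetric in $f$ and $g$, because the involution $\pi_{ij}$ preserves constant terms. Finally, inverting $t$ turns $t^{-1}c(u,v)$ into $t^{-1}c(u^{-1},v^{-1})$, so $\hat O_{A_{ij}}$ commutes with $\star$ by~\eqref{eq:O}. Replacing $g$ by $g^\star$ finishes the proof.
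\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We reduce both products to endofunctors of one smaller category, and then map these to a common functor. All subspaces written in square brackets below are standard subalgebras. Indeed, each one is a parabolic with some of its vectors $f_{lm}$ deleted, or is given by a list of vectors $y_m$. In the latter case the bracket of $y_m$ with a positive even root vector lies in $\fp_\emptyset$.

\subsection{Composition of induction and restriction}
For standard subalgebras put
\[
\cT(\fq,\fq')=\Lind_{\fq\cap\fq'}^{\fq}\circ\Res^{\fq'}_{\fq\cap\fq'}\colon D^b(\fq')\to D^b(\fq),
\]
and write $\cT(\fq_0,\dots,\fq_r)=\cT(\fq_0,\fq_1)\circ\dots\circ\cT(\fq_{r-1},\fq_r)$.

\begin{lemma}\label{lem:between}
If $\fq_0\cap\fq_2\subset\fq_1\subset\fq_0+\fq_2$, then $\cT(\fq_0,\fq_1,\fq_2)\simeq\cT(\fq_0,\fq_2)$.
\end{lemma}

\begin{proof}
Put $\fa=\fq_0\cap\fq_1$ and $\fa'=\fq_1\cap\fq_2$. Comparing the lists of root vectors gives $\fa+\fa'=\fq_1$ and $\fa\cap\fa'=\fq_0\cap\fq_2$. So the pairs $\fa'\subset\fq_1$ and $\fa\cap\fa'\subset\fa$ have the same $S$ and $S'$, and for $M\in\Ofd(\fa')$ they give the same $\fb$-module $M^+$. Hence $M$ is good for both pairs or for neither. By Lemma~\ref{lem:quotient}, the natural map $\tInd_{\fa\cap\fa'}^{\fa}M\to\tInd_{\fa'}^{\fq_1}M$ is bijective. Therefore $\Res^{\fq_1}_{\fa}\Lind_{\fa'}^{\fq_1}\simeq\Lind_{\fa\cap\fa'}^{\fa}\Res^{\fa'}_{\fa\cap\fa'}$, and transitivity gives the claim.
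\end{proof}

By the symmetry of the three summands it suffices to treat $\cF_{12}$ and $\cF_{13}$. We have $\cF_{ij}=\cT(\fp_{123},\fp_{0ij})\circ\pi_{ij}$. Moving the twists to the right gives
\begin{equation}\label{eq:products}
\cF_{12}\cF_{13}\simeq\cT(\fp_{123},\fp_{012},\fp_{023})\,\pi_{12}\pi_{13},\qquad
\cF_{13}\cF_{12}\simeq\cT(\fp_{123},\fp_{013},\fp_{023})\,\pi_{13}\pi_{12}.
\end{equation}
From now on $\{m,n\}=\{2,3\}$. The algebras involved are $\fp_{123}$ and
\begin{gather*}
\fp_{023}=[y_0,y_2,y_3,x_1,f_{02},f_{03},f_{23}],\qquad
\fp_{01m}=[y_0,y_1,y_m,x_n,f_{01},f_{0m},f_{1m}],\\
\fc=[y_0,y_1,y_2,y_3],\qquad \fd_m=[y_0,y_1,y_m,x_n,f_{01}],\qquad \fu=\fd_m+\Bbbk f_{0m}.
\end{gather*}
Lemma~\ref{lem:between} allows us to insert or delete one algebra at a time, its hypothesis being visible from these lists:
\begin{align*}
\cT(\fp_{123},\fp_{01m},\fp_{023})&\simeq\cT(\fp_{123},\fp_{01m},\fu,\fp_{023})\simeq\cT(\fp_{123},\fu,\fp_{023})\\
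&\simeq\cT(\fp_{123},\fd_m,\fu,\fp_{023})\simeq\cT(\fp_{123},\fd_m,\fp_{023}).
\end{align*}
Inserting $\fc$ on both sides of $\fd_m$, we obtain
\begin{equation}\label{eq:reduction}
\cT(\fp_{123},\fp_{01m},\fp_{023})\simeq\cT(\fp_{123},\fc)\circ\Phi_m\circ\cT(\fc,\fp_{023}),\qquad\Phi_m:=\cT(\fc,\fd_m,\fc).
\end{equation}

\subsection{A common quotient of \texorpdfstring{$\Phi_2$ and $\Phi_3$}{the two functors}}
Put $L_n=\Bbbk_{-\alpha_n}\sh01$. This is a module over every standard subalgebra that contains none of the vectors $f_{lm}$.

\begin{lemma}\label{lem:key}
There are an endofunctor $\Phi$ of $D^b(\fc)$, independent of $m$, and natural transformations $\Phi_m\to\Phi$ which fit into exact triangles
\[
L_n\otimes A\longrightarrow\Phi_m(A)\longrightarrow\Phi(A)\xrightarrow{+1}.
\]
\end{lemma}

\begin{proof}
Put $\fa=[y_0,y_1]$, $\fc_m=[y_0,y_1,y_m]=\fc\cap\fd_m$ and $(e,h,f)=(e_{01},h_{01},f_{01})$. We omit restriction functors and write $A_p$ for the eigenspaces of $h$. The vectors $y_m$ and $x_n$ have $h$-weights $1$ and $-1$. We may normalize $x_n=[f,y_m]$, and then $[f,x_n]=0$.

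\emph{Step 1: positive modules.} Call $A\in\Ofd(\fc)$ \emph{positive} if $e^p\colon A_{-p}\to A_p$ is injective for all $p\geq1$. This says that $H_1C_p(\Bbbk_{-1}\otimes A)=0$ for all $p\geq0$. By Step~2 of Proposition~\ref{prop:main}, $A\otimes\Bbbk[e]/(e^N)$ is a positive cover of any $A$ for large $N$. Submodules of positive modules are positive. Hence we may compute $D^b(\fc)$ with bounded complexes of positive modules.

Let $A$ be positive. Then $e^{p+1}$ is injective on $A_{-p-1}$ and on $A_{-p-2}$ for $p\geq0$. So $A$ is good for $\fa\subset\fp_{01}$. It is also good for $\fc_m\subset\fd_m$, where $A^+$ is an extension of $x_n\otimes A$ by $A$. Put
\[
Z=\tInd_\fa^{\fp_{01}}A,\qquad Z_m=\tInd_{\fc_m}^{\fd_m}A,\qquad\text{so that}\qquad\Phi_m(A)=\Ind_{\fc_m}^\fc Z_m .
\]
Formula~\eqref{eq:character} gives $\dim Z=\sum_p(p+1)\dim A_p$ and $\dim Z_m=\sum_p(2p+1)\dim A_p$. Thus
\begin{equation}\label{eq:dim}
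\dim Z_m=2\dim Z-\dim A .
\end{equation}

The natural map $A\to Z$ is injective. Otherwise its kernel would contain a vector $a\neq0$ in some $A_p$ with $ea=0$, and positivity forces $p\ge0$. By~\eqref{eq:mult}, $a=e^{p+1}b$ with $b\in A_{-p-2}$. Then $e^{p+2}b=0$, so $b=0$, a contradiction.

\emph{Step 2: a presentation of $Z_m$.} The map $A\to Z_m$ extends to a $\fp_{01}$-map $Z\to Z_m$, and then to a $\fc_m$-map
\[
\rho\colon\Ind_\fa^{\fc_m}Z=Z\oplus y_mZ\longrightarrow Z_m .
\]
The module $Z_m$ is spanned by the vectors $f^pa$ and $x_nf^pa$ with $a\in A$. Since
\[
(p+1)\,x_nf^pa=f^{p+1}(y_ma)-y_mf^{p+1}a,
\]
the map $\rho$ is surjective. On the submodule $\Ind_\fa^{\fc_m}A$ it factors through the action map $\Ind_\fa^{\fc_m}A\to A$, whose kernel has dimension $\dim A$. By~\eqref{eq:dim}, this kernel is the whole kernel of $\rho$.

\emph{Step 3: the quotient.} Applying the exact functor $\Ind_{\fc_m}^\fc$ gives
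\[
\Phi_m(A)=\Ind_\fa^\fc Z\big/\ker\bigl(\Ind_\fa^\fc A\to\Ind_{\fc_m}^\fc A\bigr).
\]
Define, without reference to $m$,
\[
\Phi(A)=\Ind_\fa^\fc Z\big/\ker\bigl(\Ind_\fa^\fc A\to A\bigr).
\]
The kernel of the surjection $\Phi_m(A)\to\Phi(A)$ is $\ker(\Ind_{\fc_m}^\fc A\to A)$. By~\eqref{eq:tensor} it is $\ker(\Ind_{\fc_m}^\fc\Bbbk\to\Bbbk)\otimes A=L_n\otimes A$. We have obtained a short exact sequence $0\to L_n\otimes A\to\Phi_m(A)\to\Phi(A)\to0$, natural in the positive module $A$.

Apply it termwise to bounded complexes of positive modules. The first two terms preserve quasi-isomorphisms, hence so does $\Phi$. The sequence therefore descends to $D^b(\fc)$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
For every $M\in D^b(\fp_{023})$ one has $\cT(\fp_{123},\fc)\bigl(L_n\otimes\cT(\fc,\fp_{023})M\bigr)=0$.
\end{lemma}

\begin{proof}
Put $\fe=[y_1,y_2,y_3,x_0]$ and $\fe'=\fe+\Bbbk f_{23}$. Lemma~\ref{lem:between} gives
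\[
\cT(\fp_{123},\fc)\simeq\cT(\fp_{123},\fe',\fe,\fc),\qquad
\cT(\fe,\fc,\fp_{023})\simeq\cT(\fe,\fp_{023})\simeq\cT(\fe,\fe',\fp_{023}).
\]
The functor $\cT(\fe,\fc)$ involves only odd induction, so it commutes with tensoring by $L_n$, by~\eqref{eq:tensor}. It therefore suffices to show that $\Lind_\fe^{\fe'}(L_n\otimes\Res B)=0$ for every $B\in\Ofd(\fe')$. Since $-\alpha_n(h_{23})=-1$, the complex $C_p(L_n\otimes B)$ is $e_{23}^{p+1}\colon B_{-p-1}\to B_{p+1}$. This map is bijective for every finite-dimensional $\fsl_2$-module. So $L_n\otimes\Res B$ is good, and its integrable induction vanishes by~\eqref{eq:mult}.
\end{proof}

\begin{theoremC}
There is an isomorphism $\cF_{ij}\circ\cF_{ik}\simeq\cF_{ik}\circ\cF_{ij}$ of endofunctors of $D^b(\fp_{123})$.
\end{theoremC}

\begin{proof}
By~\eqref{eq:reduction} and Lemmas~\ref{lem:key} and~\ref{lem:vanishing}, the natural transformation
\[
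\cT(\fp_{123},\fp_{01m},\fp_{023})\longrightarrow\cT(\fp_{123},\fc)\circ\Phi\circ\cT(\fc,\fp_{023})
\]
is an isomorphism for $m=2$ and for $m=3$. Its target is the same in both cases. Since $\pi_{12}$ and $\pi_{13}$ commute, the two functors in~\eqref{eq:products} are isomorphic.
\end{proof}

\end{document}
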